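\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\cA}{\mathcal A}

\begin{document}

\title[Sharp profiles for a diffusive SIS model]
{On a diffusive SIS epidemic model with mass action and birth-death effect:
sharp asymptotic profiles in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the endemic equilibria of the SIS reaction-diffusion model with mass
action and linear recruitment of Li, Peng and Wang, in any space dimension and
with $C^{0,\alpha}$ coefficients. We prove that the susceptible component of
every endemic equilibrium lies within $Cd_I^{\alpha/(2+\alpha)}$ of the unique
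solution of an obstacle problem, in the maximum norm. The constant is
independent of both diffusion rates $d_S$ and $d_I$, and the exponent is optimal.
This determines the limits of both populations, without passing to subsequences,
as $d_I\to0$ and as $d_S,d_I\to0$ at arbitrary relative speed. In the latter
case the infected density converges uniformly if
$d_S=o(d_I^{(2-\alpha)/(2+\alpha)})$, and this condition is sharp. In contrast,
for small $d_S$ and large $d_I$ there may be arbitrarily many endemic equilibria,
even if the basic reproduction number is less than one. This disproves a
conjecture of Li, Peng and Wang.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Kermack and McKendrick \cite{KM}, the mass action law
$\beta SI$ has been a basic description of the contacts between a susceptible
population $S$ and an infected population $I$. With recovery, recruitment and
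death, it gives the SIS system
\[
S'=\Lambda-S-\beta SI+\gamma I,\qquad I'=\beta SI-(\gamma+\mu)I .
\]
The infection grows exactly when $S$ exceeds $h=(\gamma+\mu)/\beta$, and positive
solutions approach the equilibrium $(\min\{\Lambda,h\},(\Lambda-h)_+/\mu)$.

Allen, Bolker, Lou and Nevai \cite{ABLN} studied how spatial heterogeneity and
slow movement shape the equilibria of an SIS model with standard incidence. The
corresponding model with mass action and birth-death effect, proposed by Li, Peng
and Wang \cite{LPW}, is
\begin{equation}\label{model}
\begin{cases}
S_t-d_S\Delta S=\Lambda(x)-S-\beta(x)SI+\gamma(x)I,&x\in\Omega,\ t>0,\\
I_t-d_I\Delta I=\beta(x)SI-[\gamma(x)+\mu(x)]I,&x\in\Omega,\ t>0,\\
\partial_\nu S=\partial_\nu I=0,&x\in\partial\Omega,\ t>0.
\end{cases}
\end{equation}
Here $\Omega\subset\R^n$, $n\ge1$, is a bounded connected smooth domain, and
$d_S,d_I>0$ are the movement rates. The recruitment, transmission, recovery and
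death rates $\Lambda,\beta,\gamma,\mu$ are positive functions in
$C^{0,\alpha}(\Ob)$, $0<\alpha\le1$. In terms of the risk function
$h=(\gamma+\mu)/\beta$, an \emph{endemic equilibrium} (EE) is a positive solution
$(S,I)\in C^2(\Ob)^2$ of
\begin{equation}\label{ss}
\begin{cases}
-d_S\Delta S+S=\Lambda-[\mu+\beta(S-h)]I,&x\in\Omega,\\
-d_I\Delta I=\beta(S-h)I,&x\in\Omega,\\
\partial_\nu S=\partial_\nu I=0,&x\in\partial\Omega.
\end{cases}
\end{equation}
The \emph{disease-free equilibrium} (DFE) is $(\tilde S,0)$, where
$-d_S\Delta\tilde S+\tilde S=\Lambda$ and $\partial_\nu\tilde S=0$. The
\emph{basic reproduction number} is
\[
\mathcal R_0=\sup_{0\ne\varphi\in H^1(\Omega)}
\frac{\int_\Omega\beta\tilde S\varphi^2}
{\int_\Omega[d_I|\nabla\varphi|^2+(\gamma+\mu)\varphi^2]} .
\]
By \cite[Section 2.2]{LPW}, an EE exists if $\mathcal R_0>1$. Moreover,
$\mathcal R_0$ tends to $\max_{\Ob}(\tilde S/h)$ as $d_I\to0$ and to
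$\int_\Omega\beta\tilde S/\int_\Omega(\gamma+\mu)$ as $d_I\to\infty$.

The profile of the EE as $d_I\to0$ is delicate because $I$ may concentrate. For
$n=1$, it was shown in \cite[Theorem 3.2]{LPW} that, along a subsequence, $S$
converges uniformly and $\int_\Omega I$ has a positive limit. Peng, Wang, Zhang
and Zhou \cite[Theorems 2.2 and 2.3]{PWZZ} treated $n=1$ with a constant
$\Lambda>h$. They found the free boundary problem satisfied by subsequential
limits and solved it for several classes of $h$. To our knowledge, the strongest
results in higher dimensions are those of Peng, Salako and Wu \cite{PSW}, who
also allow the incidence $\beta S^qI^p$. For \eqref{ss}, their Theorem 2.1 gives,
along a subsequence, weak $H^1$ convergence of $S$ to some $S^*\le h$ and weak-star
convergence of $I$ to a measure. The two limits are linked by an elliptic
equation, and the measure is carried by the union of $\{S^*=h\}$ and a Lebesgue
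null set. Their Theorem 2.3 concerns $d_S,d_I\to0$ with
$d_I/d_S\to c\in(0,\infty)$. It gives bounds for weak subsequential limits, and
uniform convergence to the equilibrium of the ODE when $c\ge\max\mu$.

The first goal of this paper is one estimate that covers all these regimes. Let
$U$ be the solution of the obstacle problem
\[
\max\{-d_S\Delta U+U-\Lambda,\ U-h\}=0
\]
with its natural boundary condition; see \eqref{vi}. Theorem \ref{main} shows
that every EE satisfies
\[
\|S-U\|_{L^\infty(\Omega)}\le Cd_I^{\alpha/(2+\alpha)}
\qquad\text{for all }d_S,d_I>0,
\]
and gives a companion estimate for $I$. Thus $S$ converges uniformly in every
dimension, and the limits of $S$ and $I$ are unique (Theorem \ref{dI}). The rate
is optimal (Proposition \ref{opt}) and appears to be new also for $n=1$. When
both rates vanish, no condition on $d_I/d_S$ is needed, and we find the sharp
range in which $I$ converges uniformly (Theorem \ref{both}).

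The second goal concerns the other limit, $d_S\to0$ with $d_I$ fixed, where
convergence along subsequences was proved in \cite[Theorem 3.1]{LPW}. Theorem
\ref{mult} shows that here subsequences cannot be avoided. It also disproves both
parts of the conjecture in \cite[Remark 2.1]{LPW}: that there is a unique,
globally attractive EE if $\mathcal R_0>1$, and that the DFE is globally
attractive if $\mathcal R_0\le1$. For the mass action model without birth and
death, multiple EE were found earlier by Castellano and Salako \cite{CS}.

Our proof is a blow-up argument in the spirit of Gidas and Spruck \cite{GS},
carried out at two scales. The combination $d_SS+d_II$ is taken from
\cite{ABLN,PSW}. The Liouville theorem uses a Lyapunov function of Volterra type;
the use of such functions to classify entire solutions is known, see Guo and
Shimojo \cite{GuoS}.

Section \ref{sec2} collects properties of \eqref{ss} and of its limit problems.
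Section \ref{sec3} contains the main results, and Section \ref{sec4} discusses
them.

Throughout, $g^*=\max_{\Ob}g$, $g_*=\min_{\Ob}g$, and $\|\cdot\|$ is the norm of
$L^\infty(\Omega)$. We abbreviate
\begin{equation}\label{scales}
d=d_S,\quad \varepsilon=d_I,\quad \ell=\varepsilon^{\frac1{2+\alpha}},\quad
m=\ell^\alpha=\frac{\varepsilon}{\ell^2},\quad
\theta=\frac{dm^2}{\varepsilon}=d_S\,d_I^{-\frac{2-\alpha}{2+\alpha}} .
\end{equation}
We fix $\varrho\in C^\infty(\Ob)$ which is positive in $\Omega$ and equals
$\operatorname{dist}(\cdot,\partial\Omega)$ near $\partial\Omega$. The letters
$C,c$ denote positive constants. Unless $d$ has been fixed, they depend on
neither $d$ nor $\varepsilon$; in arguments with sequences they are independent
of the index.

\section{Properties of \eqref{ss} and of its limit problems}\label{sec2}

\subsection{A priori bounds}
We often use the following form of the maximum principle (\cite{LN};
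\cite[Lemma 3.1]{PSW}): if $w\in C^2(\Ob)$, $\partial_\nu w=0$, and $w$ has a
local maximum at $x_0\in\Ob$, then $\Delta w(x_0)\le0$. Applying it to $S$, and
integrating \eqref{ss}, one finds as in \cite{LPW} that every EE satisfies
\begin{equation}\label{basic}
S\le\max\{\Lambda^*,(\gamma/\beta)^*\},\qquad
\int_\Omega(S+\mu I)=\int_\Omega\Lambda,\qquad \int_\Omega\beta(S-h)I=0 .
\end{equation}
In particular, $S-h$ vanishes somewhere. The sum of the two equations is
\begin{equation}\label{sum}
-\Delta(dS+\varepsilon I)=\Lambda-S-\mu I .
\end{equation}
Hence $\mu I\le\Lambda$ at a maximum point of $dS+\varepsilon I$, and so
\begin{equation}\label{crude}
\|I\|\le C(1+d/\varepsilon).
\end{equation}

\subsection{The obstacle problem}
Put $a(u,v)=\int_\Omega(d\nabla u\cdot\nabla v+uv)$ and
$\mathcal K=\{v\in H^1(\Omega):v\le h\}$. By the projection theorem
\cite[Chapter II]{KS}, there is a unique $U\in\mathcal K$ such that
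\begin{equation}\label{vi}
a(U,v-U)\ge\int_\Omega\Lambda(v-U)\qquad\text{for all }v\in\mathcal K .
\end{equation}
It depends only on $d$, $\Lambda$ and $h$. We write $\cA Y=-d\Delta Y+Y-\Lambda$.

\begin{lemma}\label{comp}
Let $Y\in C^2(\Ob)$ with $\partial_\nu Y=0$, and let $e\ge0$ be a constant.
\begin{enumerate}
\item[(i)] If $Y\le h+e$ and $\cA Y\le e$ in $\Omega$, then $Y\le U+e$.
\item[(ii)] If $\cA Y\ge-e$ on $\{Y<h-e\}$, then $Y\ge U-e$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $z=(Y-e-U)_+$. Then $U+z\in\mathcal K$, so
$a(U,z)\ge\int\Lambda z\ge a(Y-e,z)$. For (ii), let $z=(U-Y-e)_+$, which vanishes
outside $\{Y<h-e\}$. Then $U-z\in\mathcal K$, so
$a(U,z)\le\int\Lambda z\le a(Y+e,z)$. In both cases $a(z,z)\le0$, and $z=0$.
\end{proof}

We need regularity of $U$ that is uniform in $d$. It follows from the classical
methods of penalization and of Bernstein.

\begin{lemma}\label{holder}
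For all $d>0$ we have $\|U\|_{C^{0,\alpha}(\Ob)}\le C$ and
$\|U-\min\{\Lambda,h\}\|\le Cd^{\alpha/2}$.
\end{lemma}

\begin{proof}
For $f\in C^{0,\alpha}(\Ob)$ and $0<t\le1$, extension and mollification give a
smooth $f_t$ with $f_*\le f_t\le f^*$, $|f_t-f|\le Ct^\alpha$, and
$|D^if_t|\le Ct^{\alpha-i}$ for $i=1,2,3$. For $\xi>0$, the problem
\[
-d\Delta V+V+\xi(V-h_t)_+^3=\Lambda_t\ \text{ in }\Omega,\qquad\partial_\nu V=0
\]
has a solution $V\in C^3(\Ob)$ between the lower solution
$\min\{\Lambda_*,h_*\}$ and the upper solution $\Lambda^*$.

Differentiating the boundary condition tangentially gives
$\partial_\nu|\nabla V|^2\le C_\Omega|\nabla V|^2$. Let
$\chi=e^{(C_\Omega+1)\varrho}$. By Young's inequality there is $K=K(\Omega)>0$
with
\[
\Delta(\chi|\nabla V|^2)\ge2\chi\nabla V\cdot\nabla\Delta V-2K|\nabla V|^2 .
\]
Thus $P=\chi|\nabla V|^2+KV^2$ satisfies $\partial_\nu P\le-|\nabla V|^2$ on
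$\partial\Omega$, and
\[
\frac d2\Delta P\ge\chi\nabla V\cdot
\big[\nabla V-\nabla\Lambda_t+3\xi(V-h_t)_+^2(\nabla V-\nabla h_t)\big]
-K(\Lambda^*)^2\quad\text{in }\Omega .
\]
At a boundary maximum of $P$ we have $\nabla V=0$. At an interior maximum, either
$|\nabla V|\le|\nabla h_t|$ or $|\nabla V|(|\nabla V|-|\nabla\Lambda_t|)\le C$.
Therefore $\|\nabla V\|\le Ct^{\alpha-1}$, uniformly in $d$ and $\xi$.

Integrating the equation gives $\int(V-h_t)_+^3\le C/\xi$. With the gradient
bound, this implies $V\le h_t+t^\alpha$ for large $\xi$. For such $\xi$, Lemma
\ref{comp} yields $\|V-U\|\le Ct^\alpha$. Since $t$ is arbitrary, $U$ is
continuous, $\|U\|\le C$, and
$|U(x)-U(x')|\le Ct^\alpha+Ct^{\alpha-1}|x-x'|$. Taking $t=|x-x'|\le1$ proves the
first assertion.

For the second we may assume $t:=\sqrt d\le1$. The function
\[
Y_f=f_t-\varrho e^{-\varrho/t}\,\nabla f_t\cdot\nabla\varrho
\]
satisfies $\partial_\nu Y_f=0$ and $|Y_f-f|+d|\Delta Y_f|\le Ct^\alpha$. Lemma
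\ref{comp}(i) with $f=\min\{\Lambda,h\}$ gives $U\ge\min\{\Lambda,h\}-Ct^\alpha$.
Lemma \ref{comp}(ii) with $f=\Lambda$ gives $U\le\Lambda+Ct^\alpha$. Finally,
$U\le h$.
\end{proof}

By \eqref{vi}, the functional $\phi\mapsto\int\Lambda\phi-a(U,\phi)$ is
nonnegative. Hence there is a unique finite Radon measure $\sigma\ge0$ on $\Ob$
with
\begin{equation}\label{sigma}
\int_{\Ob}\phi\,d\sigma=\int_\Omega\Lambda\phi-a(U,\phi),\qquad
\phi\in H^1(\Omega)\cap C(\Ob).
\end{equation}
It is supported in the contact set $\Gamma=\{x\in\Ob:U(x)=h(x)\}$, since
variations of both signs are admissible elsewhere. Also, $\sigma=0$ if and only
if $U=\tilde S$, that is, if and only if $\tilde S\le h$.

\subsection{A Liouville theorem}

\begin{lemma}\label{liou}
Let $\beta_0,\mu_0>0$, $A,B,M_0\ge0$ and $\kappa\in\R$ be constants with
$A+B>0$. Suppose that $u,J\in L^\infty(\R^n)$, $J\ge0$, satisfy
\begin{equation}\label{entire}
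-A\Delta u+Bu+(\mu_0+M_0\beta_0u)J=\kappa,\qquad-\Delta J=\beta_0uJ
\end{equation}
in the sense of distributions, and that
\begin{equation}\label{stab}
\beta_0\int u\varphi^2\le\int|\nabla\varphi|^2\qquad
\text{for all }\varphi\in C_c^\infty(\R^n).
\end{equation}
If $J\equiv0$, then $u$ is a nonpositive constant and $\kappa\le0$. Otherwise
$\kappa>0$, $u\equiv0$ and $J\equiv\kappa/\mu_0$.
\end{lemma}

\begin{proof}
If $A=0$, then $u=(\kappa-\mu_0J)/(B+M_0\beta_0J)$ with $B>0$. In all cases,
therefore, elliptic regularity shows that $u$ and $J$ are smooth, with bounded
derivatives of every order. Every sequence of translates has a subsequence
converging locally smoothly to a pair $(\hat u,\hat J)$ that satisfies the same
hypotheses. We call such a pair a limit. By the strong maximum principle, each of
$J$ and $\hat J$ is either positive or identically zero.

If $J\equiv0$, the Fourier transform of $u$ is supported at the origin, so the
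bounded function $u$ is constant. Then \eqref{stab} gives $u\le0$, and
$\kappa=Bu\le0$. The same conclusion applies to any limit with $\hat J\equiv0$.
From now on let $J>0$.

Suppose that $\kappa\le0$. If $\sup u>0$, take a limit with $\hat u(0)=\sup u$.
Then $\hat J>0$, and the first equation at $0$ gives $\kappa>0$. Hence $u\le0$,
and $J$ is subharmonic. A limit with $\hat J(0)=\sup J$ then has $\hat J$
constant, so $\hat u=0$ and $\kappa=\mu_0\hat J>0$. This contradiction proves
$\kappa>0$.

Consequently no limit has $\hat J\equiv0$, and so $\inf J>0$. Put
$s=\mu_0+M_0\beta_0u$. If $\inf s\le0$, then $\inf u<0$, and the first equation
for a limit with $\hat u(0)=\inf u$ gives $\kappa\le0$. Thus $\inf s>0$. With
$J_0=\kappa/\mu_0$, the function
\[
H=A\int_0^u\frac{\beta_0t}{\mu_0+M_0\beta_0t}\,dt+J-J_0-J_0\ln\frac J{J_0}
\]
is therefore nonnegative and bounded. From \eqref{entire},
\[
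\Delta H=\frac{A\beta_0\mu_0}{s^2}|\nabla u|^2+J_0\frac{|\nabla J|^2}{J^2}
+\frac{\beta_0(B+M_0\beta_0J_0)}{s}\,u^2\ge0 .
\]
Take a limit whose associated function $\hat H$ satisfies $\hat H(0)=\sup H$.
Then $\hat H$ is constant, so $\nabla\hat J=0$. Now \eqref{entire} gives
$\hat u=0$ and $\hat J=J_0$, whence $\sup H=0$. It follows that $J\equiv J_0$ and
$u\equiv0$.
\end{proof}

\subsection{Rescaling up to the boundary}\label{resc}
Let $x_k\to x_\infty$ in $\Ob$ and $0<r_k\to0$. If $x_\infty\in\Omega$, set
$\Phi(z)=x_\infty+z$. If $x_\infty\in\partial\Omega$, let $\psi$ be a local
parametrization of $\partial\Omega$ with $\psi(0)=x_\infty$ and $D\psi(0)$ an
isometry, and set
\[
\Phi(z',z_n)=\psi(z')-|z_n|\,\nu(\psi(z')).
\]
Write $x_k=\Phi(z_k)$ with $z_k\to0$. To view a function $f$ on $\Ob$ \emph{at
scale $r_k$ around $x_k$} means to consider $y\mapsto f(\Phi(z_k+r_ky))$. For
each $R$ and large $k$, this function is defined on $\{|y|\le R\}$ and involves
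only points $x$ with $|x-x_k|\le2Rr_k$.

If $f\in C^2(\Ob)$ and $\partial_\nu f=0$, the rescaled function is $C^2$. In
normal coordinates the metric has no mixed terms $dz_i\,dz_n$, $i<n$, so its even
reflection is Lipschitz. Thus $r_k^2\Delta$ becomes
\[
L_k=\omega_k^{-1}\operatorname{div}(\omega_kG_k\nabla\,\cdot\,),\qquad
\omega_k\to1,\quad G_k\to\mathrm{Id}\quad\text{in }W^{1,\infty}_{\rm loc}(\R^n).
\]
In nondivergence form only the coefficient of $\partial_n$ can jump, and it does
so on the reflection plane, where $\partial_nf=0$. Hence the rescaled equations
hold at every point. Interior $W^{2,p}$ estimates and Harnack's inequality
\cite{GT} hold uniformly in $k$. If $f_k$ is locally bounded and converges
weak-star to $f$, then
\[
\int\omega_k(L_kf_k)\varphi=\int\omega_kf_kL_k\varphi\to\int f\Delta\varphi,
\qquad\varphi\in C_c^\infty(\R^n).
\]
Rescaled equations will always be tested with the weight $\omega_k$.

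\begin{lemma}\label{cpt}
Let $u_k\in C^2$ be locally uniformly bounded and satisfy
$-A_kL_ku_k+q_ku_k=f_k$. Suppose that $0<A_k\to A<\infty$, and that $q_k,f_k$
converge locally uniformly to continuous functions $q,f$. If $A>0$, or if $q>0$
on $\R^n$, then a subsequence of $u_k$ converges locally uniformly.
\end{lemma}

\begin{proof}
For $A>0$, use the $W^{2,p}$ estimates. Let $A=0$ and $y_k\to y_0$. The function
$u_k-A_k^{-1/2}|y-y_k|^2$ attains its maximum over $\{|y-y_k|\le1\}$ at a point
$y_k'\to y_0$. There $A_kL_ku_k\le CA_k^{1/2}$, so
\[
u_k(y_k)\le u_k(y_k')\le f(y_0)/q(y_0)+o(1).
\]
The lower bound is obtained in the same way. Thus $u_k\to f/q$ locally uniformly.
\end{proof}

\section{Asymptotic profile of EE}\label{sec3}

\subsection{An estimate for all diffusion rates}
The following is our main result.

\begin{theorem}\label{main}
There is a constant $C$, depending only on $\Omega,\alpha,\Lambda,\beta,\gamma$
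and $\mu$, such that for all $d_S,d_I>0$ every EE $(S,I)$ satisfies
\begin{align}
\|S-U\|&\le Cd_I^{\frac\alpha{2+\alpha}},\label{mainS}\\
\Big\|I-\frac{(\Lambda-h)_+}{\mu}\Big\|&\le
C\Big(d_I^{\frac\alpha{2+\alpha}}+\theta^{1/2}+\theta\Big),\qquad
\theta=d_S\,d_I^{-\frac{2-\alpha}{2+\alpha}} .\label{mainI}
\end{align}
Here $U$ is the solution of \eqref{vi}.
\end{theorem}

Both estimates are proved by contradiction. We consider a sequence of rates
$(d_k,\varepsilon_k)$, corresponding EE and solutions of \eqref{vi}, and numbers
$M_k>0$. We usually omit the index $k$, and we pass to subsequences without
relabelling. Assume that
\begin{equation}\label{H}
\|S-U\|\le M\le C,\qquad M/m\to\infty .
\end{equation}
Then $\varepsilon\to0$; nothing is assumed about $d$. Set
\[
r=\sqrt{\frac\varepsilon M},\qquad N=M+\frac{dM^2}\varepsilon,\qquad
\Psi(t)=t+t\sqrt{\frac d\varepsilon}+\frac{dt^2}\varepsilon .
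\]
Note that $r/\ell=\sqrt{m/M}\to0$. By Lemma \ref{holder}, for large $k$ and
$|x-x'|\le\ell$,
\begin{equation}\label{osc}
|S(x)-S(x')|\le3M,\qquad|g(x)-g(x')|\le Cm=o(M)\quad
\text{for }g=\Lambda,\beta,\mu,h .
\end{equation}
The next lemma says that, near the threshold $S=h$, the EE resembles one of the
two equilibria of the ODE.

\begin{lemma}\label{key}
Assume \eqref{H}, and let $x_k\in\Ob$ satisfy $|S(x_k)-h(x_k)|\le5M$. Along a
subsequence, one of the following holds, with all functions evaluated at $x_k$:
\begin{enumerate}
\item[(a)] $(S-h)_+=o(M)$, \ $I=o(N)$, \ and \ $(\Lambda-h)_+=o(N)$;
\item[(b)] $S-h=o(M)$, \ $(\Lambda-h)/(\mu I)\to1$, \ and \
$\mu I-(\Lambda-h)=o(\Psi(M))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda_k,\beta_k,\mu_k,h_k$ and $\iota$ be the values of
$\Lambda,\beta,\mu,h$ and $I$ at $x_k$. We may assume that $x_k$ converges and
that $(\beta_k,\mu_k,M)\to(\beta_0,\mu_0,M_0)$.

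\smallskip
\textbf{Step 1: Blow-up at scale $r$.} View
\[
u_k=\frac{S-h_k}M,\qquad J_k=\frac I\iota
\]
at scale $r$ around $x_k$. By \eqref{osc}, on each ball we have $|u_k|\le8$ for
large $k$, and $(S-h)/M=u_k+o(1)$. Put $T=N+\iota$ and
\[
A_k=\frac{dM^2}{\varepsilon T},\qquad B_k=\frac MT,\qquad D_k=\frac\iota T,
\qquad\kappa_k=\frac{\Lambda_k-h_k}T .
\]
These numbers satisfy $A_k+B_k+D_k=1$, so we may assume
$(A_k,B_k,D_k)\to(A,B,D)$. Since $T\ge M$, system \eqref{ss} becomes
\begin{equation}\label{first}
\begin{aligned}
-A_kL_ku_k+B_ku_k+D_k\big[\mu+M\beta(u_k+o(1))\big]J_k&=\kappa_k+o(1),\\
-L_kJ_k&=\beta(u_k+o(1))J_k ,
\end{aligned}
\end{equation}
where the errors tend to zero locally uniformly. As $J_k(0)=1$, Harnack's
inequality and the $W^{2,p}$ estimates give $J_k\to J>0$ in $C^1_{\rm loc}$, with
$J(0)=1$. Also $u_k\to u$ locally weak-star, with $|u|\le8$. Testing the first
equation shows that $\kappa_k$ is bounded, so we may assume $\kappa_k\to\kappa$.
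Then $(u,DJ)$ solves \eqref{entire}. Multiplying $-\Delta J=\beta_0uJ$ by
$\varphi^2/J$ gives \eqref{stab}.

We claim that $DJ$ is bounded. If $M_0>0$, then \eqref{crude} gives
$\|I\|\le CN$. Hence $D_kJ_k=I/T\le C$, and moreover $D<1$. If $M_0=0$, test the
first limit equation with the translates of a fixed nonnegative cut-off function.
This bounds the integrals of $DJ$ over unit balls uniformly, and Harnack's
inequality proves the claim.

\smallskip
\textbf{Step 2: The case $D<1$.} Here $A+B>0$. Lemma \ref{cpt}, with
$q_k=B_k+D_kM\beta J_k$, shows that $u_k\to u$ locally uniformly. We apply Lemma
\ref{liou} to $(u,DJ)$.

If $D=0$, then $\iota=o(N)$, $T/N\to1$, $u(0)\le0$ and $\kappa\le0$. This is (a).
If $0<D<1$, then $u\equiv0$ and $\kappa=D\mu_0$. Thus $u_k(0)\to0$ and
$\mu_k\iota-(\Lambda_k-h_k)=o(T)$. Since $T$, $\iota$ and $N$ are comparable and
$N\le\Psi(M)$, this is (b).

\smallskip
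\textbf{Step 3: The case $D=1$.} Now $A=B=0$ and $N/\iota\to0$, and $M_0=0$ by
Step 1. The first limit equation reads $\mu_0J=\kappa$. Hence $J\equiv1$ and
$(\Lambda_k-h_k)/(\mu_k\iota)\to1$; in particular, $\iota$ is bounded. To control
$u_k(0)$ we pass to a smaller scale. Define $W>1$ and $\lambda>0$ by
\[
W(W-1)=\frac{d\iota}\varepsilon,\qquad\lambda^2=\frac{\varepsilon W}\iota .
\]
Then $d/\lambda^2=W-1$ and $W\le1+\sqrt{d\iota/\varepsilon}$. Consequently
\begin{equation}\label{W}
MW\le C\Psi(M),\qquad
\frac{\lambda^2}{r^2}=\frac{MW}\iota\le\frac N\iota+\sqrt{\frac N\iota}\to0 .
\end{equation}
View
\[
v_k=\frac{S-h_k}M,\qquad j_k=\frac{I-(\Lambda_k-h_k)/\mu_k}{MW}
\]
at scale $\lambda$ around $x_k$, and let $L_k$ now denote the operator for this
scale. By \eqref{W} and $J\equiv1$, we have $I/\iota\to1$ locally uniformly. Also
$|v_k|\le8$. Using \eqref{osc} and the boundedness of $\iota$, we obtain from
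\eqref{ss}
\begin{equation}\label{second}
\begin{aligned}
-\Big(1-\frac1W\Big)L_kv_k+\frac{1+\beta I}W\,v_k+\mu_kj_k&=o(1),\\
-L_kj_k&=\beta_0v_k+o(1).
\end{aligned}
\end{equation}

We check that $j_k$ is locally bounded. The bounded functions $w_k=(1-1/W)v_k$
satisfy $L_kw_k=\mu_kj_k+O(1)$, and $L_kj_k=O(1)$. Fix a cut-off function
$0\le\zeta\le1$ and set $X=\|\zeta^2j_k\|_{L^2}$. Testing these two equations
with $\zeta^2w_k$ and $\zeta^6j_k$, respectively, gives
\[
\|\zeta\nabla w_k\|_{L^2}\le C(1+X)^{1/2},\qquad
\|\zeta^3\nabla j_k\|_{L^2}\le C(1+X).
\]
Testing the first one with $\zeta^4j_k$ then gives
\[
X^2\le CX+C\|\zeta\nabla w_k\|_{L^2}\big(\|\zeta^3\nabla j_k\|_{L^2}+X\big)
\le C(1+X)^{3/2}.
\]
So $X$ is bounded. Since $L_kj_k=O(1)$, interior estimates yield $j_k\to j$ in
$C^1_{\rm loc}$ along a subsequence.

We may assume that $1-1/W\to A'$ and that $(1+\beta I)/W$ tends locally uniformly
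to a constant $q$. Here $A',q\ge0$ and $A'+q\ge1$. By Lemma \ref{cpt}, $v_k\to v$
locally uniformly, and
\[
-A'\Delta v+qv+\mu_0j=0,\qquad-\Delta j=\beta_0v\qquad\text{in }\R^n .
\]
Thus the bounded function $v$ is a distributional solution of
$A'\Delta^2v-q\Delta v+\mu_0\beta_0v=0$. The symbol
$A'|\xi|^4+q|\xi|^2+\mu_0\beta_0$ has no real zero, so $v\equiv0$, and then
$j\equiv0$. Hence $v_k(0)\to0$ and $j_k(0)\to0$. With \eqref{W}, this gives (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We proceed in three steps.

\smallskip
\textbf{Step 1: From pointwise to global information.} Assume \eqref{H} and fix
$\delta\in(0,1)$. Let $E=\{x\in\Ob:S\le h-\delta M\}$ and $\eta=\max_EI$, with
$\eta=0$ if $E$ is empty. We claim that, along a subsequence,
\begin{equation}\label{global}
\|(S-h)_+\|=o(M),\qquad\eta=o(N),\qquad\|I\|\le C+o(N).
\end{equation}

Suppose that $\max(S-h)\ge cM$ along a subsequence, with $0<c\le1$. Since $S-h$
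vanishes somewhere and $\Ob$ is connected, $S-h=cM$ at some point $x_k$. This
contradicts both alternatives of Lemma \ref{key}.

Next, $\Delta I>0$ wherever $S<h$, so $I$ has no local maximum there. If $E$ is
nonempty, $\eta$ is therefore attained at a point where $S-h=-\delta M$. At such
points alternative (b) is impossible, and (a) gives $\eta=o(N)$.

Finally, at a maximum point of $I$ we have $0\le S-h\le S-U\le M$. There (a)
gives $I=o(N)$, and (b) gives $I\le C$. This proves \eqref{global}.

\smallskip
\textbf{Step 2: The estimate for $S$.} Suppose that \eqref{mainS} fails. As $S$
and $U$ are uniformly bounded, there is a sequence for which \eqref{H} holds with
$M=\|S-U\|$. Choose $\delta\in(0,1/4]$ with $\delta\beta^*\sup_kM_k\le\mu_*$. We
will show that $\|S-U\|\le2\delta M$ for large $k$, which is a contradiction.

\emph{Case 1: $dM/\varepsilon$ is bounded.} Then $N=O(M)$. Recall that
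$\cA S=-[\mu+\beta(S-h)]I$. On $E$ we have $|\cA S|\le C\eta=o(M)$. Outside $E$ we
have $\cA S\le0$, by the choice of $\delta$. Also $S\le h+o(M)$. Both parts of
Lemma \ref{comp} thus apply with $Y=S$ and $e=\delta M$, and give
$\|S-U\|\le\delta M$.

\emph{Case 2: $dM/\varepsilon\to\infty$.} Then
\begin{equation}\label{case2}
\frac\varepsilon d=o(M),\qquad\frac{\varepsilon N}{dM}=\frac\varepsilon d+M=O(M).
\end{equation}
For any constant $\tau$, system \eqref{ss} gives
\begin{equation}\label{tau}
\cA(S+\tau I)=\Big[\tau-\mu+\Big(\frac{\tau d}\varepsilon-1\Big)\beta(S-h)\Big]I .
\end{equation}
Take first $\tau=\varepsilon/d\to0$. The right side is negative for large $k$.
Moreover, $S+\tau I\le h+o(M)$ by \eqref{global}, \eqref{case2} and $M\le C$.
Lemma \ref{comp}(i) gives $S\le S+\tau I\le U+o(M)$.

We turn to the lower bound. If $E$ is empty, then $S\ge h-\delta M\ge U-\delta M$.
Otherwise choose a smooth $\chi:[0,\infty)\to[0,3\eta]$ with $\chi(s)=s$ for
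$s\le2\eta$, and put
\[
Y=S-t\chi(I),\qquad t=\frac{2\mu^*\varepsilon}{\beta_*\delta\,dM}\to0 .
\]
Then $Y\in C^2(\Ob)$ and $\partial_\nu Y=0$. By \eqref{global} and \eqref{case2},
$t\eta=o(M)$. Hence $Y\ge h-2\delta M$ outside $E$. In a neighborhood of $E$ we
have $Y=S-tI$, and \eqref{tau} with $\tau=-t$ gives
\[
\cA Y\ge\Big[-t-\mu^*+\frac{td}\varepsilon\beta_*\delta M\Big]I
=(\mu^*-t)I>0\qquad\text{on }E .
\]
Lemma \ref{comp}(ii) yields $S\ge Y\ge U-2\delta M$. This proves \eqref{mainS}.

\smallskip
\textbf{Step 3: The estimate for $I$.} Put $I^0=(\Lambda-h)_+/\mu$, and note that
$\Psi(m)=m+\theta^{1/2}+\theta$. If \eqref{mainI} fails, there is a sequence with
$R:=\|I-I^0\|/\Psi(m)\to\infty$. By \eqref{crude}, this forces $m\to0$. Set
\[
M=m\min\{R^{1/4},m^{-1/2}\}.
\]
By \eqref{mainS}, condition \eqref{H} holds for large $k$. Since
$\Psi(M)\le R^{1/2}\Psi(m)$,
\begin{equation}\label{contra}
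\|I-I^0\|/\Psi(M)\to\infty .
\end{equation}
Let $x_k$ be a maximum point of $|I-I^0|$. If $|S-h|(x_k)\le5M$ along a
subsequence, either alternative of Lemma \ref{key} gives
$|I-I^0|(x_k)=o(\Psi(M))$, contrary to \eqref{contra}. As $S\le h+M$, we may
therefore assume $(S-h)(x_k)<-5M$.

By \eqref{osc}, the set $\{x\in\Ob:|x-x_k|\le\ell\}$ is then contained in $E$,
with $\delta=1/2$, say. Thus $I=o(N)$ on this set. At scale $r$ around $x_k$, the
function $u_k=(S-S(x_k))/M$ satisfies $|u_k|\le3$ and
\[
-\frac{dM^2}\varepsilon L_ku_k=\Lambda-S-(\beta S-\gamma)I
\ge(\Lambda-h)(x_k)-o(N).
\]
Testing with a fixed nonnegative cut-off function gives $(\Lambda-h)(x_k)\le CN$.
Hence $|I-I^0|(x_k)\le CN\le C\Psi(M)$, again contrary to \eqref{contra}.
\end{proof}

\subsection{The case of $d_I\to0$}
In this subsection $d_S$ is fixed, and constants may depend on it.

\begin{theorem}\label{dI}
Suppose that $\tilde S>h$ somewhere, so that EE exist for all small $d_I$. Let
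$\sigma\ne0$ be the measure in \eqref{sigma}. For any choice of EE, the following
hold as $d_I\to0$.
\begin{enumerate}
\item[(i)] $S\to U$ uniformly on $\Ob$ and strongly in $H^1(\Omega)$.
\item[(ii)] $\int_\Omega I\phi\,dx\to\int_{\Ob}(\phi/\mu)\,d\sigma$ for every
$\phi\in C(\Ob)$.
\item[(iii)] For every compact $K\subset\Ob\setminus\Gamma$ there is $c>0$ such
that $I\le e^{-c/\sqrt{d_I}}$ on $K$ for small $d_I$.
\end{enumerate}
\end{theorem}

\begin{proof}
Uniform convergence is \eqref{mainS}. By \eqref{ss}, \eqref{basic} and
\eqref{sigma},
\[
a(S-U,S-U)=\int_{\Ob}(S-U)\,d\sigma-\int_\Omega(\beta S-\gamma)I(S-U)\le Cm,
\]
which completes (i). Let $\mathcal D=\{\phi\in C^2(\Ob):\partial_\nu\phi=0\}$, a
dense subspace of $C(\Ob)$. For $\phi\in\mathcal D$, \eqref{sum} gives
\begin{equation}\label{weak}
\int_\Omega\mu I\phi=\int_\Omega(\Lambda-S)\phi
+\int_\Omega(dS+\varepsilon I)\Delta\phi .
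\end{equation}
Since $I$ is bounded in $L^1$, the right side tends to $\int\phi\,d\sigma$, and
(ii) follows by density.

For (iii), let $h-U\ge3\delta>0$ on $K$. Choose $\phi\in\mathcal D$ with
$\phi\ge1$ on $K$ and $\phi\le0$ on $\{h-U\le2\delta\}$. For a small $b>0$ and all
$\varepsilon\le1$, the function $Z=\|I\|e^{-b\phi/\sqrt\varepsilon}$ satisfies
$\varepsilon\Delta Z\le\beta_*\delta Z$. At a positive maximum of $I-Z$ we would
have $\phi>0$, and hence $h-S\ge\delta$ if $\varepsilon$ is small. Then
$\varepsilon\Delta(I-Z)\ge\beta_*\delta(I-Z)>0$ there, which is impossible. So
$I\le Z$, and (iii) follows from \eqref{crude}.
\end{proof}

The exponent in \eqref{mainS} cannot be increased.

\begin{proposition}\label{opt}
For every $\Omega$, $\alpha\in(0,1]$ and $d_S>0$, there are positive coefficients
in $C^{0,\alpha}(\Ob)$ such that, for all small $d_I$, EE exist and each of them
satisfies
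\[
\|S-U\|\ge cd_I^{\frac\alpha{2+\alpha}},\qquad\|I\|\ge cd_I^{-\frac1{2+\alpha}} .
\]
For $\alpha=1$ these coefficients are in $C^\infty(\Ob)$. Thus, even for smooth
data, the bounds $\|S-U\|\le Cd_I^{1/3}$ and $\|I\|\le Cd_I^{-1/3}$ given by
Theorem \ref{main} are optimal.
\end{proposition}

\begin{proof}
Let $-d\Delta V+V=2$ in $\Omega$ and $V=1$ on $\partial\Omega$. Then $V\ge1$ and
$\partial_\nu V\le0$. Take
\[
\Lambda=2,\qquad\beta=1,\qquad\mu=\tfrac12,\qquad
\gamma=V+\varrho^\alpha-\tfrac12,
\]
so that $h=V+\varrho^\alpha$. Since $\tilde S=2>h$ on $\partial\Omega$, Theorem
\ref{dI} applies. For $v\in\mathcal K$,
\[
a(V,v-V)-\int_\Omega\Lambda(v-V)=d\int_{\partial\Omega}(v-V)\partial_\nu V\ge0,
\]
so $U=V$. Integration along the inner normals gives, for small $\ell$,
\[
\int_\Omega I^2\le C\int_{\{\varrho\ge\ell\}}I^2+C\ell^2\int_\Omega|\nabla I|^2 .
\]
We multiply by $m$ and use \eqref{scales} and the equation for $I$:
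\[
m\int_\Omega I^2\le C\int_\Omega\big(\varrho^\alpha I^2+\varepsilon|\nabla I|^2\big)
=C\int_\Omega(S-U)I^2 .
\]
Hence $\|S-U\|\ge cm$. Next, \eqref{basic} and \eqref{mainS} give
$\int\varrho^\alpha I=\int(S-U)I\le C\ell^\alpha\int I$. So at least half of the
mass of $I$ lies in a layer $\{\varrho\le C\ell\}$, whose volume is $O(\ell)$. As
$\int I\ge c$ by Theorem \ref{dI}(ii), we get $\|I\|\ge c/\ell$.
\end{proof}

\subsection{The case of $d_S\to0$ and $d_I\to0$}
If $\Lambda>h$ somewhere, EE exist whenever both rates are small; see
\cite[Section 2.3]{PSW}.

\begin{theorem}\label{both}
Let $d_S,d_I\to0$, and let $(S,I)$ be any corresponding EE.
\begin{enumerate}
\item[(i)] With no condition on the relative size of the rates,
\[
\|S-\min\{\Lambda,h\}\|\le C\big(d_I^{\frac\alpha{2+\alpha}}+d_S^{\frac\alpha2}\big),
\]
and $I\to(\Lambda-h)_+/\mu$ weak-star in the sense of measures on $\Ob$.
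\item[(ii)] If $d_S=o\big(d_I^{(2-\alpha)/(2+\alpha)}\big)$, then
$I\to(\Lambda-h)_+/\mu$ uniformly on $\Ob$. If $d_S/d_I$ is bounded, the error is
$O\big(d_I^{\alpha/(2+\alpha)}\big)$.
\item[(iii)] For every $\Omega$ and $\alpha\in(0,1]$, there are positive
coefficients in $C^{0,\alpha}(\Ob)$ for which EE exist for all rates, and $I$
converges uniformly if and only if
$d_S=o\big(d_I^{(2-\alpha)/(2+\alpha)}\big)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from \eqref{mainS}, Lemma \ref{holder} and \eqref{weak}. Part
(ii) follows from \eqref{mainI}.

For (iii), fix $x_0\in\Omega$ and take $\beta=\mu=1$ and
$\gamma=1+|x-x_0|^\alpha$. Then $h=2+|x-x_0|^\alpha$. Let $\Lambda>h^*$ be
constant, so that $\mathcal R_0>1$ for all rates. Suppose that, along a sequence,
$\theta\ge c>0$ and $I$ converges uniformly. By (i), $(S,I)\to(h,\Lambda-h)$
uniformly. The first equation of \eqref{ss} then gives $\|d\Delta S\|\to0$.

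In the variable $y=(x-x_0)/\ell$, put $w_k=(S-h)/m$. Then $w_k\le C$ by
\eqref{mainS}, and
\[
\Delta_y(w_k+|y|^\alpha)=\theta^{-1}d\Delta_xS\to0,\qquad-\Delta_yI=w_kI .
\]
As $I\to\Lambda-2>0$ locally uniformly in $y$, the second equation gives
$\int w_kI\varphi\,dy\to0$ for each test function $\varphi$. Together with
$w_k\le C$, this shows that $w_k$ is bounded in $L^1_{\rm loc}$, and then that
$w_k\to0$ in distributions. By the first equation, $|y|^\alpha$ is harmonic in
$\R^n$. This is impossible, since it has a strict minimum at $0$.
\end{proof}

\subsection{The case of $d_S\to0$}
We finally show that no unique profile exists in general when $d_S\to0$ and $d_I$
is fixed.

\begin{theorem}\label{mult}
Given $\Omega$, an integer $p\ge1$ and a sign $s\in\{-1,1\}$, there are smooth
positive coefficients and $d_0>0$ with the following property. For all
$d_S\le d_0$ and $d_I\ge1/d_0$, the number $\mathcal R_0-1$ has sign $s$, and
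there are EE $(S_i,I_i)$, $1\le i\le p$, with
\[
i<\frac1{|\Omega|}\int_\Omega I_i<i+1 .
\]
\end{theorem}

\begin{proof}
Let $\mu=1$, and let $\beta$ be smooth, positive and nonconstant. The range of
$\beta$ contains an interval, so the functions $(1+i\beta)^{-1}$, $0\le i\le p+1$,
are linearly independent. Hence there is a function $g$ in their span for which
\[
F(z)=\int_\Omega\Big(\frac g{1+z\beta}-1\Big)
\]
satisfies $F(0)=s$ and $F(i)=(-1)^i$ for $1\le i\le p+1$. Take a constant
$\Lambda>0$ so large that $\gamma:=\beta\Lambda-g$ is positive. Then
$\tilde S=\Lambda$, so $\mathcal R_0$ is independent of $d$. As
$\varepsilon\to\infty$ it tends to $1+F(0)/\int_\Omega(\gamma+1)$. This proves the
assertion about $\mathcal R_0$.

For $I\in C(\Ob)$ with $0\le I\le p+2$, let $S[I]$ solve
\[
-d\Delta S+(1+\beta I)S=\Lambda+\gamma I\ \text{ in }\Omega,\qquad\partial_\nu S=0 .
\]
By the maximum principle, $0<S[I]\le C$ and $\|S[I]-S[I']\|\le C\|I-I'\|$,
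uniformly in $d$. So the map $Q(I)=\beta(S[I]-h)I$ is bounded and Lipschitz,
uniformly in $d$. For $z\in[1,p+1]$, consider
\[
-\varepsilon\Delta\phi=Q(z+\phi)-\frac1{|\Omega|}\int_\Omega Q(z+\phi),\qquad
\partial_\nu\phi=0,\qquad\int_\Omega\phi=0 .
\]
The inverse Neumann Laplacian is bounded on continuous functions of mean zero.
For $\varepsilon$ large, independently of $d$, the contraction principle thus
gives a unique solution $\phi_z$ with $\|\phi_z\|\le1/2$. It is continuous in $z$,
and $\|\phi_z\|\le C/\varepsilon$. By elliptic regularity, each zero of
$f(z)=\int_\Omega Q(z+\phi_z)$ yields an EE with $I=z+\phi_z$ and $S=S[I]$.

For each constant $i$, we have $S[i]\to(\Lambda+i\gamma)/(1+i\beta)$ uniformly as
$d\to0$; to see this, approximate the limit by functions in $\mathcal D$ and use
the maximum principle. Therefore
\[
f(i)\to iF(i)=(-1)^ii\qquad\text{as }d\to0,\ \varepsilon\to\infty,
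\quad1\le i\le p+1 .
\]
So $f$ has a zero in each interval $(i,i+1)$, $1\le i\le p$.
\end{proof}

For $s=1$ and $p=3$, the hypothesis of \cite[Theorem 3.1]{LPW} holds, since for
constant $\Lambda$ it is equivalent to $\mathcal R_0>1$. Yet $I_1$ and $I_3$ have
no common limit as $d_S\to0$. For $s=-1$, the DFE is not globally attractive
although $\mathcal R_0<1$.

\section{Summary and Discussion}\label{sec4}

\subsection{Summary of analytical results}
Table \ref{tab} compares our results for \eqref{ss} with the earlier ones.

\begin{table}[ht]
\centering\small
\begin{tabular}{|p{2.1cm}||p{5.7cm}|p{6.2cm}|}
\hline
Regime & Earlier work & This paper\\
\hline
$d_I\to0$ &
Along subsequences, $S$ converges uniformly for $n=1$ \cite{LPW,PWZZ} and weakly
in $H^1$ for all $n$ \cite{PSW}. Explicit limits for special $h$ and $n=1$
\cite{PWZZ}. &
For all $n$, $S\to U$ uniformly at the optimal rate, and $I\to\sigma/\mu$ as
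measures.\\
\hline
$d_S,d_I\to0$ &
Uniform convergence if $d_I/d_S\to c\in[\mu^*,\infty)$. Bounds on weak limits if
$c\in(0,\infty)$ \cite{PSW}. &
$S$ always converges uniformly. So does $I$ if $\theta\to0$, and this condition is
sharp.\\
\hline
$d_S\to0$ &
Convergence along subsequences \cite{LPW,PSW}. &
The limit can depend on the choice of EE.\\
\hline
\end{tabular}
\medskip
\caption{Asymptotic behavior of the EE of \eqref{model}.}\label{tab}
\end{table}

\subsection{Discussion and conclusions}
When infected individuals move slowly, the disease at equilibrium is confined to
the contact set $\Gamma$, up to exponentially small terms away from it. This set
is determined by $d_S$, $\Lambda$ and $h$ through a convex minimization problem.
It is the same for all EE.

On an open subset of $\Gamma\cap\Omega$ where $h$ is $C^2$, formula \eqref{sigma}
shows that the limiting infected density is $(\Lambda-h+d_S\Delta h)/\mu$, in
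agreement with \cite{PWZZ,PSW}. The limit may also be singular: in Proposition
\ref{opt} it is a surface measure on $\partial\Omega$. Point masses, which occur
for $n=1$ \cite{PWZZ}, are impossible for $n\ge2$. Indeed, \eqref{sigma} gives
$\int\phi\,d\sigma\le C\|\phi\|_{H^1}$ for fixed $d_S$, and points have zero
$H^1$ capacity when $n\ge2$.

Theorem \ref{mult} shows that reducing $\mathcal R_0$ below one need not
eliminate an established disease if the infected move much faster than the
susceptible. For small $d_I$, Theorem \ref{main} shows that the susceptible
components of all EE are close to each other. Whether the EE is then unique and
stable is not decided here.

\end{document}
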